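\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Bi-parameter twisted paraproducts with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which coefficient matrices can be inserted into the bi-parameter twisted paraproducts of Bernicot and Durcik. The condition is necessary and sufficient, and is the same for all exponents $1<p_1,p_2<\infty$. We deduce a criterion for symbols that are not of tensor type, in terms of two one-dimensional traces and their derivatives, and show that the derivatives cannot be omitted.
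\end{abstract}

\maketitle

\section{Introduction}
A bounded function $m$ on $\R^{2d}$ defines the bilinear operator
\[
T_m(F_1,F_2)(x)=\int_{\R^{2d}}\widehat{F_1}(\xi)\widehat{F_2}(\eta)m(\xi,\eta)e^{2\pi ix\cdot(\xi+\eta)}d\xi d\eta .
\]
We write $\|T\|_{p_1,p_2}$ for the norm of $T:\L^{p_1}\times\L^{p_2}\to\L^p$, where throughout
\begin{equation}\label{range}
1<p_1,p_2<\infty,\qquad 1/p=1/p_1+1/p_2 .
\end{equation}
The Coifman--Meyer theorem \cite{CM,GT,KS} bounds $T_m$ in this range under Mikhlin's condition. Grafakos and Kalton \cite{GK} showed that Marcinkiewicz's condition does not suffice, and identified the obstruction. Let $E_k$ be the averaging operator over dyadic intervals of length $2^{-k}$, and let $\Delta_k=E_{k+1}-E_k$. For a finitely supported matrix $a=(a_{k,l})$, their constant $h(a)$ is the best one in
\begin{equation}\label{h}
\Big\|\sup_l\Big|\sum_k a_{k,l}\Delta_kf\Big|\Big\|_{\L^2(\R)}\le h(a)\|f\|_{\L^2(\R)} .
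\end{equation}
For an infinite matrix one takes the supremum over truncations to squares. Replacing $\L^2$ by $\L^q$, $1<q<\infty$, gives a comparable constant \cite[Theorem 2.1]{GK}. We have $h(a)\ge\|a\|_\infty:=\sup|a_{k,l}|$, and the ratio can be arbitrarily large.

Now let $d=2$ and group the frequencies as $u=(\xi_1,\eta_2)$, $v=(\eta_1,\xi_2)$. A Mikhlin symbol in $u$ alone gives the twisted paraproduct, which was bounded for $p<2$ by Kova\v{c} \cite{K} and Bernicot \cite{B}. The range $p\ge2$ is listed as open in \cite{LS}. For odd homogeneous kernels it follows from the work of Li, Liu, Wang and Wu \cite{LLWW} on the triangular Hilbert transform, which builds on \cite{O}. Bernicot and Durcik \cite{BD} studied the bi-parameter case, in which the symbol is singular at both $u=0$ and $v=0$.

We use their model operators, with coefficients inserted. Let $\varphi_{i,k},\psi_{i,k}$ be smooth and supported in $[-2^{k+1},2^{k+1}]$, with $j$-th derivatives bounded by $2^{-j(k+2)}$ for $0\le j\le N_0$, where $N_0$ is large and fixed. Let $\psi_{i,k}$ vanish on $[-2^{k-100},2^{k-100}]$. Denote the corresponding Fourier multipliers by $P_{i,k},Q_{i,k}$. A superscript indicates the variable in which an operator acts. For a finitely supported matrix $a$ with $a_{k,l}=0$ when $k>l$, set
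\begin{align*}
T_1^a(F_1,F_2)&=\sum_{k\le l}a_{k,l}\,(Q^{(1)}_{1,k}P^{(2)}_{2,l}F_1)(Q^{(1)}_{2,l}P^{(2)}_{1,k}F_2),\\
T_2^a(F_1,F_2)&=\sum_{k\le l}a_{k,l}\,(P^{(1)}_{1,k}P^{(2)}_{2,l}F_1)(Q^{(1)}_{2,l}Q^{(2)}_{1,k}F_2).
\end{align*}

\begin{theorem}\label{thm:main}
For all exponents \eqref{range},
\[
\|T_1^a\|_{p_1,p_2}\lesssim h(a),\qquad \|T_2^a\|_{p_1,p_2}\lesssim\|a\|_\infty .
\]
Both inequalities can be reversed, with constants depending also on $\varphi,\psi$, if $\varphi_{i,k}=\varphi(2^{-k}\cdot)$ and $\psi_{i,k}=\psi(2^{-k}\cdot)$, where $\varphi(0)\ne0$ and $\psi\not\equiv0$ is supported in $[1,2]$.
\end{theorem}

The upper bounds pass to infinite matrices by Fatou's lemma. Theorem 1 of \cite{BD} is the case $a_{k,l}=1_{k\le l}$, $1<p<2$. This matrix has $h(a)\le4$ by Doob's inequality, so we obtain the cases $p\le1$ and $p\ge2$ left open there. The main point, however, is the dependence on $a$, which to our knowledge is new for every choice of exponents.

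Theorem \ref{thm:main} also applies to symbols without tensor structure. Let $\mathcal M$ consist of the smooth functions on $\{u\ne0,\,v\ne0\}$ for which all the norms
\[
\|m\|_{(N)}=\max_{|\alpha|+|\beta|\le N}\ \sup|u|^{|\alpha|}|v|^{|\beta|}|\partial_u^\alpha\partial_v^\beta m|
\]
are finite. In \cite{BD} the products $m_1(u)m_2(v)$ are treated for $1<p<2$, and it is observed that $\mathcal M$ contains symbols of unbounded operators. Define the \emph{traces} of $m=m(\xi_1,\xi_2,\eta_1,\eta_2)$ by
\[
\sigma_1(s,t)=m(s,0,t,0),\qquad \sigma_2(s,t)=m(0,s,0,t).
\]
They are symbols of bilinear operators on the line. For a function $f(\zeta)$ and a multi-index $\gamma$ write $f^{[\gamma]}=\zeta^\gamma\partial^\gamma f$.

\begin{theorem}\label{thm:symbol}
There is an $N$ such that for all $m\in\mathcal M$ and all exponents \eqref{range},
\[
\|T_m\|_{p_1,p_2}\lesssim\|m\|_{(N)}+\sum_{i=1}^2\sum_{|\gamma|\le N}\|T_{\sigma_i^{[\gamma]}}\|_{4,4}.
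\]
Consequently, all the operators $T_{m^{[\gamma]}}$ are bounded in the range \eqref{range} if and only if all the operators $T_{\sigma_i^{[\gamma]}}$ map $\L^4\times\L^4$ to $\L^2$.
\end{theorem}

This covers tensor products, symbols with vanishing traces, and symbols whose traces satisfy the logarithmically improved Marcinkiewicz condition of \cite{GK}. One would hope that boundedness of the two traces alone is enough. This is false, even when the exponents are kept the same.

\begin{theorem}\label{thm:counter}
There is an $m\in\mathcal M$ such that $\|T_{\sigma_i}\|_{4,4}$ and $\|T_{\sigma_i}\|_{8,8}$ are finite for $i=1,2$, while $\|T_m\|_{8,8}=\infty$.
\end{theorem}

We do not know whether such an example exists for $p\le2$, or with traces that are bounded for all exponents.

As in \cite{BD}, frequency localization reduces Theorem \ref{thm:main} to a vector-valued one-parameter estimate. With general coefficients, that estimate involves a supremum in $l$ and is not a Hilbert space extension of a scalar bound. In Section \ref{sec:one} we reduce it to a sum $\sum_kA_kY_k\Delta_k^{(1)}F$ in which neither $A_k$ nor $Y_k$ is predictable. Each factor can be handled alone, in a large class of filtrations. In Section \ref{sec:local} we enlarge the filtration until both are predictable up to an error $\lambda$. This creates a drift of size about $\lambda^{-1}$, but the drift meets only the product of the two errors, which has size $\lambda^2$.

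The prediction scheme is inspired by mistake bounds and sequential covers in online learning \cite{L,RST}. Bounding a drift by the added information is familiar from the enlargement of filtrations \cite{Y}. Our estimate for the factor $Y_k$ combines a weighted form of Kova\v{c}'s telescoping argument \cite{K} with interpolation in a resolvent parameter. A related interpolation appears in \cite{LLWW}.

\medskip
\noindent{\bf Notation.} Implicit constants may depend on the exponents, but never on $a$ or on the number of scales. From now on points of the plane are $(x,y)$. We write $\E_{y\in J}$ for an average, $M$ for the maximal operator on the line, and $M_rf=M(|f|^r)^{1/r}$. The multiplier with symbol $\omega$ is $\omega(D)$. We fix a smooth even $\phi$ with $1_{[-1,1]}\le\phi\le1_{[-2,2]}$ and put $\Phi_k=\phi(2^{-k}D)$. We freely use the Littlewood--Paley and Fefferman--Stein inequalities, the classical martingale inequalities \cite{Bu}, and the Marcinkiewicz--Zygmund extension of linear operators to Hilbert space valued functions.

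\section{The bi-parameter operators $T_1^a$ and $T_2^a$}\label{sec:two}
Here we deduce the three theorems from the next two statements, which are proved in Sections \ref{sec:one} and \ref{sec:local}.

\begin{proposition}\label{prop:dyadic}
Let $a$ be any finitely supported matrix and let $\Pi_l(F,G)=\sum_ka_{k,l}(\Delta_k^{(1)}F)(E_k^{(2)}G)$. For all exponents \eqref{range},
\[
\|\Pi_l(F,G_l)\|_{\L^p(\ell^2_l)}\lesssim h(a)\|F\|_{\L^{p_1}}\|G_l\|_{\L^{p_2}(\ell^2_l)} .
\]
\end{proposition}

\begin{lemma}\label{lem:cz}
Let $j\in\{1,2\}$ and $1<q_0,r_0<\infty$. Let $L:\L^{q_0}(\R^2;\ell^2)\to\L^{r_0}(\R^2;\ell^2)$ be linear with norm at most $1$. Assume that $LG$ vanishes wherever all $E_k^{(j)}G$ vanish. Then $\|LG\|_{r}\lesssim\|G\|_{q}$ for $1<q<q_0$ and $1/r-1/q=1/r_0-1/q_0$.
\end{lemma}

Two standard estimates, valid for $1<q<\infty$, connect the smooth and dyadic projections. Let $P_k,Q_k$ have symbols $\varphi_k,\psi_k$ as in the introduction. First,
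\begin{equation}\label{jsw}
\|P_kf-\varphi_k(0)E_kf\|_{\L^q(\ell^2_k)}\lesssim\|f\|_q .
\end{equation}
For $P_k=\Phi_k$ this is due to Jones, Seeger and Wright \cite{JSW}, and it was used for the same purpose in \cite{K}. The general case differs from it by a Littlewood--Paley square function. Second, for some $c=c(q)>0$,
\begin{equation}\label{Vs}
V_s=\sum_k\Delta_{k+s}Q_k\quad\text{satisfies}\quad\|V_sf\|_q\lesssim2^{-c|s|}\|f\|_q,\qquad s\in\Z .
\end{equation}
Indeed, square functions give a bound uniform in $s$. One interpolates it with the $\L^2$ bound coming from $\|\Delta_{k+s}Q_kf\|_2\lesssim2^{-|s|/2}\|Q_kf\|_2$.

\subsection{Boundedness of $T_1^a$}
\begin{lemma}\label{lem:U}
Let $U_l(F,G)=\sum_{k\le l}a_{k,l}(Q^{(1)}_{1,k}P^{(2)}_{2,l}F)(P^{(2)}_{1,k}G)$, with $a$ as in Theorem \ref{thm:main}. Then $U_l$ satisfies the estimate of Proposition \ref{prop:dyadic}. If all $\varphi_{1,k}(0)$ vanish, or all $\varphi_{2,l}(0)$ vanish, then $h(a)$ can be replaced by $\|a\|_\infty$.
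\end{lemma}

\begin{proof}
Replacing $P_{1,k}$ by $\varphi_{1,k}(0)E_k$ changes $U_l(F,G_l)$ by at most a constant times
\[
\|a\|_\infty\|M^{(2)}Q_{1,k}^{(1)}F\|_{\ell^2_k}\,\|(P^{(2)}_{1,k}-\varphi_{1,k}(0)E^{(2)}_k)G_l\|_{\ell^2_k}.
\]
By \eqref{jsw} this error is bounded in the whole range \eqref{range}, which settles the case $\varphi_{1,k}(0)=0$. After the replacement, Lemma \ref{lem:cz} applies to the dependence on $(G_l)$ and allows us to decrease $p_2$. We may therefore assume $p>1$.

Let $\widetilde U_l$ be $U_l$ with $P_{2,l}$ omitted. Define $V_s$ using $Q_k=\varphi_{1,k}(0)Q_{1,k}$. Up to an error of the same kind,
\[
\widetilde U_l(F,G)=\sum_{s\in\Z}\sum_ka_{k,l}(\Delta^{(1)}_{k+s}V_s^{(1)}F)(E_k^{(2)}G).
\]
A dilation in $x$ removes the shift by $s$. Thus Proposition \ref{prop:dyadic} and \eqref{Vs} give the desired bound for $\widetilde U_l$. They also give
\[
\|\widetilde U_l(F_l,G_l)\|_{\L^p(\ell^2_l)}\lesssim\|a\|_\infty\|F_l\|_{\L^{p_1}(\ell^2_l)}\|G_l\|_{\L^{p_2}(\ell^2_l)}.
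\]
To see this, absorb $a_{k,l}$ into $V_s^{(1)}F_l$ as a martingale transform. Then use the proposition for a matrix of ones, extended to $\ell^2$-valued $F$. Taking $F_l=P^{(2)}_{2,l}F$ settles the case $\varphi_{2,l}(0)=0$.

Finally, on each vertical line,
\[
|P_{1,k}g(y')-P_{1,k}g(y)|\lesssim2^k|y-y'|(1+2^k|y-y'|)Mg(y).
\]
Integrating against the kernel of $P_{2,l}$ we obtain
\[
|U_l(F,G_l)-P_{2,l}^{(2)}\widetilde U_l(F,G_l)|\lesssim\|a\|_\infty\sum_{k\le l}2^{k-l}(M^{(2)}M^{(1)}F)(M^{(2)}G_l).
\]
Since $p>1$, the Fefferman--Stein inequality finishes the proof.
\end{proof}

In both $T_1^a$ and $T_2^a$, the terms with $k\ge l-200$ form a Coifman--Meyer multiplier of norm $\lesssim\|a\|_\infty$. A single diagonal of $a$ has constant \eqref{h} at most $\|a\|_\infty$. We may thus assume that $a$ is supported in $k<l-200$. Then the sum $W_l$ of the terms with a given $l$ has $x$-frequency between $2^{l-101}$ and $2^{l+2}$ in absolute value. Hence
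\begin{equation}\label{lower}
\Big\|\sum_lW_l\Big\|_p\lesssim\|W_l\|_{\L^p(\ell^2_l)} .
\end{equation}
For $p\le1$ this follows from the Littlewood--Paley characterization of $H^p(\R)$ on each fiber \cite[Section 2.2]{G}. For $T_1^a$ we have $W_l=U_l(F_1,Q^{(1)}_{2,l}F_2)$, and Lemma \ref{lem:U} proves the upper bound. It also shows that
\begin{equation}\label{cancel}
\|T_1^a\|_{p_1,p_2}\lesssim\|a\|_\infty\quad\text{if all }\varphi_{1,k}(0)\text{ vanish or all }\varphi_{2,l}(0)\text{ vanish.}
\end{equation}

\subsection{Boundedness of $T_2^a$}
Let $\|a\|_\infty=1$ and put
\[
\widetilde F_l=P^{(2)}_{2,l}F_1,\qquad g_{k,l}=a_{k,l}\varphi_{1,k}(0)Q^{(1)}_{2,l}Q^{(2)}_{1,k}F_2,\qquad G_l=\sum_kg_{k,l}.
\]
Both $(g_{k,l})$ and $(G_l)$ have $\L^{p_2}(\ell^2)$ norm $\lesssim\|F_2\|_{p_2}$. By Cauchy--Schwarz in $k$, we may replace $P_{1,k}$ by $\varphi_{1,k}(0)\Phi_k$ on the right of \eqref{lower}. Let $\Psi_j=\Phi_j-\Phi_{j-1}$ and let $j_0$ lie below all indices in the support of $a$. Summation by parts gives
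\begin{align*}
\sum_k(\Phi_k^{(1)}\widetilde F_l)g_{k,l}={}&(\Phi_l^{(1)}\widetilde F_l)G_l-\sum_{j_0\le j\le l}(\Psi_j^{(1)}\widetilde F_l)(\Phi_j^{(2)}G_l)\\
&+\sum_{j_0\le j\le l}\ \sum_{k=j}^{j+100}(\Psi_j^{(1)}\widetilde F_l)(\Phi_j^{(2)}g_{k,l}).
\end{align*}
The first term is bounded by a maximal function of $F_1$ times $|G_l|$. The third is handled by Cauchy--Schwarz in $j$. Lemma \ref{lem:U} applies to the second, with a matrix for which $h\le4$.

\subsection{The lower bounds}
The necessity of a condition on $h$ in one dimension is due to Grafakos and Kalton, as is the use of dyadic rearrangements in this context. We include a proof of the form we need.

\begin{lemma}\label{lem:nec}
Let $\sigma$ be bounded on $\R^2$. Let $\rho_1,\rho_2$ be smooth, supported in $\{1/4\le|s|\le4\}$, with $C^{N_0}$ norms at most $1$. Then
\[
b_{k,l}=1_{k\le l}\iint\sigma(2^ks,2^lt)\rho_1(s)\rho_2(t)\,dsdt
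\]
satisfies $h(b)\lesssim\|T_\sigma\|_{4,4}+\|\sigma\|_\infty$.
\end{lemma}

\begin{proof}
Normalize the right side to $1$. Let $g_{l,x}(z)=\check\rho_2(2^l(z-x))$ and define $K_lf(x)=\Phi_{l+3}[T_\sigma(f,g_{l,x})](x)$. This is the Fourier multiplier with symbol
\[
\mu_l(\xi)=\int\sigma(\xi,2^lt)\rho_2(t)\phi((2^{-l}\xi+t)/8)\,dt,
\]
and $|K_lf(x)|^2\lesssim2^l\|T_\sigma(f,g_{l,x})\|_2^2$. For functions $\omega_l\ge0$, the Hilbert space valued extension of $T_\sigma(f,\cdot)$ gives
\[
\sum_l\int\omega_l|K_lf|^2\lesssim\|f\|_4^2\Big\|\sum_l\int\omega_l(x)2^l|g_{l,x}|^2dx\Big\|_2\lesssim\|f\|_4^2\Big\|\sum_l\omega_l\Big\|_2 .
\]
The last step is dual to the maximal theorem. Thus $\|\sup_l|K_lf|\|_4\lesssim\|f\|_4$.

Let $\mathbf h_I$ be the $\L^2$-normalized Haar functions and $\mathbf h=\mathbf h_{[0,1)}$. Since $\widehat{\mathbf h}(\xi)\neq0$ for $0<|\xi|<2$, we can define $\rho(s)=4\rho_1(s)/|\widehat{\mathbf h}(s/4)|^2$. The operator $V=\sum_k\rho(2^{-k}D)\Delta_{k+2}$ is bounded on $\L^4$ by the dual of \eqref{Vs}. For $|I|=2^{-k-2}$,
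\[
\widetilde b_{k,l}:=\langle K_lV\mathbf h_I,\mathbf h_I\rangle=\int\mu_l(2^ks)\rho_1(s)\,ds .
\]
Compress $(K_lV)_l:\L^4\to\L^4(\ell^\infty)$ to the span of the $\mathbf h_I$ with $I\subseteq I_0$ and $|I|\ge2^{-n}$. Average its conjugates over the finite group generated by interchanging the two halves of such intervals. If $I\ne I'$ and $|I|\le|I'|$, the interchange in $I$ negates $\mathbf h_I$ and fixes $\mathbf h_{I'}$. So the average is diagonal in the Haar basis, with entries $\widetilde b_{k,l}$. As $I_0$ and $n$ are arbitrary, the $\L^4$ form of \eqref{h} gives $h(\widetilde b)\lesssim1$. Finally, $b-\widetilde b$ is bounded and supported on the six diagonals $l<k\le l+6$.
\end{proof}

Testing on functions $f_i(x)\chi(y/\Lambda)$ and letting $\Lambda\to\infty$, as in \cite[Section 2.4]{BD}, shows that
\begin{equation}\label{restrict}
\|T_{\sigma_1}\|_{4,4}\lesssim\|T_m\|_{4,4},\qquad m\in\mathcal M,
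\end{equation}
and likewise for $\sigma_2$. Testing on wide modulated bumps gives $\|m\|_\infty\lesssim\|T_m\|_{p_1,p_2}$. For the bumps in the last part of Theorem \ref{thm:main}, the latter proves $\|a\|_\infty\lesssim\|T_i^a\|_{p_1,p_2}$ for $i=1,2$.

The first trace of the symbol of $T_1^a$ is $\varphi(0)^2\sum a_{k,l}\psi(2^{-k}s)\psi(2^{-l}t)$. Lemma \ref{lem:nec}, with $\rho_i$ a multiple of $\overline\psi$, gives $h(a)\lesssim\|T_1^a\|_{4,4}$. Bilinear complex interpolation \cite[Section 7.2]{G} between $(p_1,p_2)$ and a pair close to $(4,4)$ gives
\[
\|T_1^a\|_{4,4}\lesssim\|T_1^a\|_{p_1,p_2}^\theta h(a)^{1-\theta}
\]
for some $\theta>0$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:symbol}}
Put $\vartheta=\phi-\phi(2\cdot)$. The dyadic dilates of $\vartheta(s)\phi(t)+\phi(2s)\vartheta(t)$ sum to $1$ off the origin. Use this partition in $u$ at scales $2^k$ and in $v$ at scales $2^l$. By Fatou's lemma we may restrict $(k,l)$ to a large square. Choose $\chi\in C_c^\infty((-4,4)^2)$ that vanishes on $[-1/4,1/4]^2$ and equals $1$ where $1/2\le\max(|s|,|t|)\le2$. Regarding $m$ as a function of $(u,v)$, expand
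\[
m(2^ku,2^lv)\chi(u)\chi(v)=\sum_{n\in\Z^4}c^n_{k,l}\,e_{n_1}(u_1)e_{n_2}(u_2)e_{n_3}(v_1)e_{n_4}(v_2),
\]
where $e_n(s)=e^{\pi ins/4}$ and $|c^n_{k,l}|\lesssim_N(1+|n|)^{-N}\|m\|_{(N)}$.

Interchanging $F_1,F_2$ interchanges $u,v$. Interchanging both $F_1,F_2$ and $x,y$ interchanges the two coordinates of $u$ and of $v$. These symmetries only permute or transpose the traces. So it suffices to treat the terms in which $k\le l$ and $\vartheta$ is applied to $\eta_1$. For fixed $n$ they form operators $T_1^{c^n}$ and $T_2^{c^n}$. Normalizing the bumps costs $(1+|n|)^C$, with $C$ independent of $N$. Since $p>1/2$, the operators $T_2^{c^n}$ can be summed when $N$ is large.

In $T_1^{c^n}$, write $e_{n_2}=1+(e_{n_2}-1)$ and $e_{n_4}=1+(e_{n_4}-1)$. Every term containing a difference is handled by \eqref{cancel}. In the remaining term we sum in $n_2,n_4$, which produces the coefficients
\[
a_{k,l}^{n_1,n_3}=\frac{1_{k\le l}}{64}\iint\sigma_1(2^ks,2^lt)\chi(s,0)\chi(t,0)e_{-n_1}(s)e_{-n_3}(t)\,dsdt .
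\]
Integration by parts and Lemma \ref{lem:nec} give
\[
h(a^{n_1,n_3})\lesssim_N(1+|n_1|+|n_3|)^{2N_0-N}\Big(\|m\|_{(N)}+\sum_{|\gamma|\le N}\|T_{\sigma_1^{[\gamma]}}\|_{4,4}\Big).
\]
Theorem \ref{thm:main} now yields the stated estimate. For the equivalence, apply this estimate and \eqref{restrict} to $m^{[\gamma]}\in\mathcal M$, whose traces are zero or of the form $\sigma_i^{[\gamma']}$.

\subsection{A counterexample}
We prove Theorem \ref{thm:counter}. The symbols whose traces are bounded as stated there form a Fr\'echet space. By the closed graph theorem it suffices to construct, for given $N,N'$, a symbol with
\[
\|m\|_{(N')}\le1,\quad\sigma_2=0,\quad\|T_{\sigma_1}\|_{4,4}+\|T_{\sigma_1}\|_{8,8}\lesssim1,\quad\|T_m\|_{8,8}\gtrsim\log N,
\]
with absolute constants. The logarithm comes, as in \cite{KP}, from the triangular truncation of $H_{k,j}=1/(k-j+1/2)$, $1\le j,k\le N$. This matrix has norm at most $\pi$.

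\smallskip\noindent\emph{A family of multipliers.}
Assign distinct powers of ten $s_j,s_\varepsilon$ to the indices $1\le j\le N$ and the vectors $\varepsilon\in\{\pm1\}^N$. Let $n$ be a prime larger than all of them, and let $e(t)=e^{2\pi it}$. For $\nu=(k,\varepsilon)$ define
\[
\mu_\nu(t)=n^{-3/4}\sum_{z=0}^{n-1}e(z^2/n-zt)\ \sum_{j=1}^NH_{k,j}\varepsilon_j\,e((s_j-s_\varepsilon)t).
\]
The first sum is $O(\sqrt n)$ by van der Corput's second derivative test. An integer is a sum of two of the numbers $s_j-s_\varepsilon$ in at most four ways. Hence $\|\sum c_\nu\mu_\nu\|_{\L^4(0,1)}\lesssim n^{-1/4}\|c\|_{\ell^2}$. By Hausdorff--Young, the same quantity bounds the norm of this multiplier from $\ell^2(\Z)$ to $\ell^4(\Z)$. Its kernel is supported in $[-2n,2n]$, so by H\"older's inequality its norm on $\ell^4(\Z)$ is $\lesssim\|c\|_{\ell^2}$. The same then holds on $\ell^2(\Z)$. Therefore
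\begin{equation}\label{mu}
\Big\|\sum_\nu c_\nu\mu_\nu(D)g\Big\|_{\L^q(\R)}\lesssim\|c\|_{\ell^2}\|g\|_{\L^q(\R)},\qquad q=2,4.
\end{equation}
The function
\[
b_j(x)=e(3x)\sum_{z\in\Z}e\big(-(z-s_j)^2/n\big)\frac{\sin^2\pi(x-z)}{\pi^2(x-z)^2}
\]
is $n$-periodic, bounded by $1$, and has spectrum in $[2,4]$. Orthogonality of characters modulo $n$ gives
\begin{equation}\label{focus}
\mu_{(k,\varepsilon)}(D)b_j(s_\varepsilon)=n^{1/4}H_{k,j}\varepsilon_j .
\end{equation}

\smallskip\noindent\emph{The symbol.}
Divide $\{1,\dots,RN2^N\}$ into consecutive blocks of length $R$, one for each $\nu$. Let $\nu(i)=(k(i),\varepsilon(i))$ label the block of $i$, arranged so that $k(i)$ is nondecreasing. Let $(\kappa_{i,l})_i$, $l=1,2,\dots$, list all sign vectors on this set. Take a smooth even $\psi$, equal to $1$ on $[2,4]$ and supported in $1\le|t|\le5$. For $\Lambda\ge10$ put
\[
m=R^{-1/2}\sum_{i,l}\kappa_{i,l}\,\psi(10^{-i}\xi_1)\phi(10^{-i}\eta_2)\,(\mu_{\nu(i)}\psi)(\Lambda^{-l}\eta_1)\,\phi(\Lambda^{-l}\xi_2).
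\]
Then $\sigma_2=0$. The terms have disjoint supports, so we can fix $R$ such that $\|m\|_{(N')}\le1$ for all $\Lambda$. We will take $\Lambda$ large.

\smallskip\noindent\emph{The trace is bounded.}
We have $T_{\sigma_1}(f,g)=\sum_lv_l$, where
\[
v_l=\sum_\nu f_{\nu,l}\,\mu_\nu(\Lambda^{-l}D)g_l,\qquad g_l=\psi(\Lambda^{-l}D)g,
\]
and $\mathbf f_l=(f_{\nu,l})_\nu$ satisfies $|\mathbf f_l|\le Sf:=\|\psi(10^{-i}D)f\|_{\ell^2_i}$. For large $\Lambda$, both $\mathbf f_l$ and $V_l=\sum_{l'<l}|v_{l'}|^2$ have spectrum in $[-\Lambda^l/n,\Lambda^l/n]$. Put $V=\sum_l|v_l|^2$. On an interval $I$ of length $n\Lambda^{-l}$ we then have
\[
\sup_I(|\mathbf f_l|+|I||\mathbf f_l'|)\lesssim\inf_{5I}MSf,\qquad\sup_IV_l\lesssim\inf_{5I}MV .
\]
Write $\mathbf f_l$ on $I$ as its value at an endpoint plus the integral of its derivative. By \eqref{mu} and the support of the kernels, $\|v_l\|_{\L^q(I)}\lesssim\|g_lMSf\|_{\L^q(5I)}$ for $q=2,4$. With $\Theta=\|g_l\|_{\ell^2_l}MSf$, summation gives
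\[
\int V\lesssim\int\Theta^2,\qquad\int V^2=\sum_l\int(|v_l|^4+2|v_l|^2V_l)\lesssim\int(\Theta^4+\Theta^2MV).
\]
Hence $\|\sum v_l\|_q\lesssim\|V^{1/2}\|_q\lesssim\|\Theta\|_q\lesssim\|f\|_{2q}\|g\|_{2q}$ for $q=2,4$.

\smallskip\noindent\emph{The operator $T_m$ is large.}
Let $\tau_j=10^i/2$ for the first $i$ with $k(i)=j$. Let $\varepsilon_y$ be the vector of signs of the numbers $\cos(2\pi\tau_jy)$. Let $X_l$ be the set of $x$ for which $\cos(6\pi10^ix)$ has sign $\kappa_{i,l}$ for every $i$. Fix a Schwartz function $\chi$ with spectrum in the unit disc and $|\chi|\ge1$ on $[0,1]^2$. Set
\begin{align*}
F_1&=\chi\,(NR)^{-1/2}\sum_{i:\,\varepsilon(i)=\varepsilon_y}\cos(6\pi10^ix),\\
F_2&=\chi\,N^{-1/2}\sum_{j,l}1_{X_l}(x)\cos(2\pi\tau_jy)\,b_j(\Lambda^lx).
\end{align*}
The sums are lacunary series in $x$ and in $y$ respectively, so $\|F_1\|_8,\|F_2\|_8\lesssim1$.

For $\omega\in C_c^\infty$ and $F\in\L^8$, continuity of translations shows that $\omega(D/\Lambda)(Fb)-F\,\omega(D/\Lambda)b\to0$ in $\L^8$ as $\Lambda\to\infty$, uniformly in $|b|\le1$. Thus, up to an error tending to $0$ in $\L^4$, the function $T_m(F_1,F_2)$ equals $\chi^2\sum_l1_{X_l}(x)W(x,y,\Lambda^lx)$, where
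\[
W(x,y,z)=\frac1{NR}\sum_{i:\,\varepsilon(i)=\varepsilon_y}\ \sum_{j\le k(i)}|\cos(6\pi10^ix)|\cos(2\pi\tau_jy)\,\mu_{\nu(i)}(D)b_j(z).
\]
In $z$ this is $n$-periodic with spectrum in $[2,4]$. The Riemann--Lebesgue lemma and Bernstein's inequality give
\[
\liminf_{\Lambda\to\infty}\|T_m(F_1,F_2)\|_4^4\ge\int_{[0,1]^2}\frac1n\int_0^n|W|^4\,dzdxdy\gtrsim\frac1n\int_{[0,1]^2}|W(x,y,s_{\varepsilon_y})|^4dxdy .
\]
By \eqref{focus}, the mean of $n^{-1/4}W(x,y,s_{\varepsilon_y})$ is $\frac4{\pi^2N}\sum_{j\le k}H_{k,j}\gtrsim\log N$. This proves Theorem \ref{thm:counter}.

\section{A vector-valued one-parameter operator}\label{sec:one}
We now prove Lemma \ref{lem:cz} and reduce Proposition \ref{prop:dyadic} to a local estimate. For the proposition we may assume that $a$ and all functions are real, that $h(a)\le1$, and that $a_{k,l}=0$ unless $k_0\le k\le k_1$. Sums in $k$ are restricted to this range. Put $SF=\|\Delta_k^{(1)}F\|_{\ell^2_k}$.

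\begin{lemma}\label{lem:local}
Let $SF\le1$ and $|G|\le1$ on $\Omega=[0,1)^2$. For $k\geq0$ let $A_k(x,y)$ be measurable and constant in $y$ on dyadic intervals of length $2^{-k}$. Assume that for each $(x,y)$ there are $j,l$ such that $A_k(x,y)=a_{k,l}1_{k\ge j}$ for all $k$. Then for $2\le r<\infty$,
\[
\Big\|\sum_{k\ge0}A_k\,(\Delta_k^{(1)}F)(E_k^{(2)}G)\Big\|_{\L^r(\Omega)}\lesssim_r1 .
\]
\end{lemma}

The proof is in Section \ref{sec:local}.

\subsection{Fiber-wise Calder\'on--Zygmund decomposition}
We prove Lemma \ref{lem:cz} by a variant of the method of \cite{B}. Let $G$ be bounded with compact support, and let $G^*=\sup_kE_k^{(j)}|G|$. Let $G^i$ be the good part of its dyadic Calder\'on--Zygmund decomposition at height $2^i$ on each fiber, and put $B_i=G^{i+1}-G^i$. Then $G=\sum_{i\in\Z}B_i$ in $\L^{q_0}$ and $|B_i|\lesssim2^i$. Both $B_i$ and all $E_k^{(j)}B_i$ vanish outside $\{G^*>2^i\}$, and hence so does $LB_i$. With $\theta=1-q/q_0$, Cauchy--Schwarz gives
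\[
|LG|\lesssim(G^*)^\theta\,\|L(2^{-i\theta}B_i)\|_{\ell^2_i}.
\]
The $\L^{r_0}$ norm of the last factor is $\lesssim\|(G^*)^{1-\theta}\|_{q_0}=\|G^*\|_q^{1-\theta}$. Since $1/r=\theta/q+1/r_0$, H\"older's inequality proves the lemma.

\subsection{A testing function}
For a dyadic interval $J$ of length $2^{-j}$ and $2\le r<\infty$, define
\[
\Gamma_{r,J}F(x)=\sup_l\sup_{|g|\le1}\Big(\E_{y\in J}\Big|\sum_{k\ge j}a_{k,l}\,\Delta_k^{(1)}F(x,y)\,E_kg(y)\Big|^r\Big)^{1/r},
\]
and let $\Gamma_rF(x,y)=\sup_{J\ni y}\Gamma_{r,J}F(x)$. We claim that
\begin{equation}\label{Gamma}
\|\Gamma_rF\|_q\lesssim\|F\|_q,\qquad4r<q<\infty .
\end{equation}

For a dyadic square $R=I_R\times J_R$, let $\Gamma_r^R$ denote the supremum restricted to $J\subseteq J_R$. First we show that, for all $r,q<\infty$,
\begin{equation}\label{Gammaloc}
\|\Gamma_r^RF\|_{\L^q(R)}\lesssim|R|^{1/q}\|SF\|_\infty .
\end{equation}
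By rescaling, assume $R=\Omega$ and $SF\le1$. Given $t>0$, take for each $x$ the maximal $J\subseteq[0,1)$ with $\Gamma_{r,J}F(x)>t$, together with $l$ and $g$ witnessing this inequality. This involves only finitely many choices. On $\{x\}\times J$ put $G=g$ and $A_k=a_{k,l}1_{2^{-k}\le|J|}$, and let both vanish elsewhere. Lemma \ref{lem:local} gives $t^r|\{\Gamma_r^\Omega F>t\}|\lesssim1$. Since $\Gamma^\Omega_r$ increases with $r$, \eqref{Gammaloc} follows.

For general $F$ let
\[
S_k=\Big(\sum_{k_0\le j\le k}|\Delta_j^{(1)}F|^2\Big)^{1/2},\qquad\rho_k=\sup_{j\le k}\big(E_j^{(1)}E_j^{(2)}(SF)^{4r}\big)^{1/(4r)} .
\]
Both are constant in $x$ on dyadic intervals of length $2^{-k}$. For $n\in\Z$ and $i\ge1$ put
\[
F^{n,i}=\sum_k1_{\{2^{n-1}<\rho_k\le2^n\}}1_{\{2^{n+i-1}<S_k\le2^{n+i}\}}\Delta_k^{(1)}F .
\]
For $i=0$ omit the lower bound on $S_k$. Then $\Gamma_rF\le\sum_{n,i}\Gamma_rF^{n,i}$ and $SF^{n,i}\le2^{n+i}$.

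Fix $i\ge1$, a point $x$, and $J$ of length $2^{-j}$. Let $Z$ be the set of $y\in J$ such that $\Delta_k^{(1)}F^{n,i}(x,y)\ne0$ for some $k\ge j$. If $Z$ is nonempty, then $\rho_j\le2^n$ on $\{x\}\times J$. Let $\tau(y)$ be the last $k\le k_1$ with $\rho_k(x,y)\le2^n$. The set $\{\tau=k\}$ is a union of dyadic intervals of length $2^{-k-1}$. On the parent of each, the average of $S_k(x,\cdot)^{4r}$ is at most $2^{4rn}$. Hence $\E_{y\in J}S_\tau^{4r}\le2\cdot2^{4rn}$. As $S_\tau>2^{n+i-1}$ on $Z$, we get $|Z|\lesssim2^{-4ri}|J|$. H\"older's inequality now gives
\[
\Gamma_rF^{n,i}\lesssim4^{-i}\,\Gamma_{2r}F^{n,i}.
\]

Let $R$ run over the maximal dyadic squares on which the average of $(SF)^{4r}$ exceeds $2^{4r(n-1)}$, and let $\Omega_n$ be their union. The function $\Delta_k^{(1)}F^{n,i}$ is supported on those $R$ with side at least $2^{-k}$. Therefore
\[
\Gamma_{2r}F^{n,i}\le M_{2r}^{(2)}\Big(\sum_R1_R\,\Gamma^R_{2r}F^{n,i}\Big).
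\]
Together with \eqref{Gammaloc}, this yields for $q>4r$
\[
\|\Gamma_rF\|_q\lesssim\sum_{n,i}2^{n-i}|\Omega_n|^{1/q}\lesssim\|\sup_k\rho_k\|_{\L^{q,1}}\lesssim\|F\|_{\L^{q,1}} .
\]
Since $\Gamma_r$ is sublinear, Marcinkiewicz interpolation proves \eqref{Gamma}.

\subsection{Completing the proof of Proposition \ref{prop:dyadic}}
Let $r=p_2+2$. By Lemma \ref{lem:cz}, applied to $F$, we may assume that $p_1>4r$ and $p>1$.

Fix $x,l$ and put $g=G_l(x,\cdot)$. Form a family $\mathcal S$ of intervals, starting with the dyadic intervals of length $2^{-k_0}$. The successors of $J\in\mathcal S$ are the maximal dyadic $J'\subset J$ with $\E_{J'}|g|>2\E_J|g|$. They cover at most half of $J$. The associated stopping time decomposition is $g=\sum_{J\in\mathcal S}g_J$. Here $g_J$ is supported in $J$, satisfies $|g_J|\le5\E_J|g|$, and has mean zero unless $|J|=2^{-k_0}$. For any $H_l$ it follows that
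\begin{align*}
\int|\Pi_l(F,G_l)H_l|\,dy&\lesssim\sum_{J\in\mathcal S}|J|\,\Gamma_{r,J}F(x)\,\E_J|g|\,\big(\E_{y\in J}|H_l|^{r'}\big)^{1/r'}\\
&\lesssim\int(\Gamma_rF)(M^{(2)}G_l)(M_{r'}^{(2)}H_l)\,dy .
\end{align*}
Sum in $l$ and integrate in $x$, with $(H_l)\in\L^{p'}(\ell^2)$. Since $r'<\min(2,p')$, the proposition follows from \eqref{Gamma} and the Fefferman--Stein inequality.

\section{The local estimate}\label{sec:local}
It remains to prove Lemma \ref{lem:local}. We regard $\Omega=[0,1)^2$ as a probability space and ignore null sets. For a finite martingale difference sequence $d$ we write $Sd=(\sum|d_t|^2)^{1/2}$.

\subsection{Two estimates for general martingales}
\begin{lemma}\label{lem:A}
For $2\le q<\infty$ and real martingale differences $d_k$ in any filtration,
\[
\Big\|\sup_{j,l}\Big|\sum_{k\ge j}a_{k,l}d_k\Big|\Big\|_q\lesssim\|Sd\|_q .
\]
\end{lemma}

\begin{proof}
By Doob's inequality we may drop the supremum in $j$. For dyadic martingales the claim is the $\L^q$ form of \eqref{h}. A conditionally symmetric sequence is, in law, a mixture of dyadic ones: at each step sample the absolute value with auxiliary randomness, and then sample the sign. So the claim holds for such sequences too.

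In general, construct $d'_k$ on an enlarged space so that, given the original sample point, they are independent and $d_k'$ has the conditional law of $d_k$ given the past. Then $d-d'$ is conditionally symmetric, and its conditional expectation onto the original space is $d$. Jensen's inequality gives the bound $\|Sd\|_q+\|Sd'\|_q$. The two sequences have the same conditional variances and the same $q$-th moments. Hence $\|Sd'\|_q\lesssim\|Sd\|_q$ by the Burkholder--Rosenthal inequality.
\end{proof}

Let $\mathcal P_0=\{\Omega\},\mathcal P_1,\dots,\mathcal P_T$ be successively finer finite partitions into products $I\times J$ of measurable sets. Call this sequence \emph{rectangular} if each step cuts only first factors (an $x$-step) or only second factors (a $y$-step). Different members may be cut differently. Put $\mathcal A_t=\sigma(\mathcal P_t,y)$ and $\mathcal B_t=\sigma(\mathcal P_t,x)$.

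\begin{lemma}\label{lem:Y}
Let $(\mathcal P_t)$ be rectangular and let $d_t$ be real martingale differences for $(\mathcal A_t)$. Let $Y_t=\E[G|\mathcal B_t]$, where $G$ is real and $|G|\le1$. If $r\ge2$ and $3r<s<\infty$, then
\[
\Big\|\sum_tY_{t-1}d_t\Big\|_r\lesssim\|Sd\|_s .
\]
\end{lemma}

\begin{proof}
Let $w$ be a weight with $1\le w\le L$ and $\E w\le2$. In this proof, unmarked norms and inner products are those of $\L^2(w)$ or $\ell^2(\L^2(w))$. By H\"older's inequality,
\begin{equation}\label{weight}
\E w|f|+\|f\|\lesssim L^{1/s}\|f\|_s .
\end{equation}
Let $\sA_t,\sB_t$ be the conditional expectations onto $\mathcal A_t,\mathcal B_t$ for the measure $w\,dxdy$. Write $\delta\sA_t=\sA_t-\sA_{t-1}$, and similarly for other sequences. Our main task is to estimate $(\delta\sA_tY_{t-1})_t$.

\smallskip\noindent\emph{Step 1: a crude bound.} If $g_t$ is $\mathcal A_{t-1}$-measurable and $|g_t|\le1$, we claim that
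\begin{equation}\label{crude}
\sum_t\|\delta\sA_t\sB_{t-1}g_t\|^2\lesssim L^8 .
\end{equation}
Only $x$-steps contribute. Define
\begin{gather*}
w_J(x)=\E_{y\in J}w(x,y),\qquad W_J(x,x')=\E_{y\in J}w(x,y)w(x',y),\\
K_{I,J}(y,y')=\E_{x\in I}\frac{w(x,y)w(x,y')}{w_J(x)} .
\end{gather*}
On $I\times J\in\mathcal P_{t-1}$ the function $g_t$ depends on $y$ only. On a piece $I'\times J\in\mathcal P_t$,
\[
\sA_t\sB_{t-1}g_t=\frac{\E_{y'\in J}K_{I',J}(y,y')g_t(y')}{\E_{y'\in J}K_{I',J}(y,y')},
\]
and the denominator equals $\E_{x\in I'}w(x,y)\ge1$. The same formula with $I$ gives $\sA_{t-1}\sB_{t-1}g_t$. Subtracting, we find
\begin{equation}\label{Kinc}
\|\delta\sA_t\sB_{t-1}g_t\|^2\le4\sum_{I\times J}\sum_{I'}|I'\times J|\,\E_{y,y'\in J}|K_{I',J}-K_{I,J}|^2 .
\end{equation}
The function
\[
\Psi(W,\alpha,\beta)=\frac{W^2}{\alpha\beta}+3L^4(W^2+\alpha^2+\beta^2)
\]
is convex on $[1,L^2]\times[1,L]^2$, since all second derivatives of its first term are bounded by $2L^4$. Put
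\[
\mathcal E_t=\sum_{I\times J\in\mathcal P_t}|I\times J|\,\E_{x,x'\in I}\Psi\big(W_J(x,x'),w_J(x),w_J(x')\big),
\]
so that $0\le\mathcal E_t\le10L^8$. In a $y$-step $\mathcal E_t$ does not decrease, by convexity. For an $x$-step we use the identities
\begin{align*}
\E_{x,x'\in I}\frac{W_J(x,x')^2}{w_J(x)w_J(x')}&=\E_{y,y'\in J}K_{I,J}^2,\\
\E_{x,x'\in I}W_J^2&=\E_{y,y'\in J}\big(\E_{x\in I}w(x,y)w(x,y')\big)^2 .
\end{align*}
The contribution of $W^2/(\alpha\beta)$ increases by exactly the double sum in \eqref{Kinc}. That of $W^2$ does not decrease, and that of $\alpha^2+\beta^2$ is unchanged. Telescoping proves \eqref{crude}.

\smallskip\noindent\emph{Step 2: a resolvent.} For complex $|z|\le1/4$ let
\[
Z_t=(1-z\sA_t-z\sB_t)^{-1}Y_t,\qquad v(z)=(\delta\sA_tZ_{t-1})_t .
\]
The Neumann series shows that these are holomorphic in $z$ and that $|Z_t|\le2$. For $0<z\le1/4$, the function $Z_t$ maximizes
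\[
2\langle Z,Y_t\rangle-\|Z\|^2+z\|\sA_tZ\|^2+z\|\sB_tZ\|^2
\]
over real $Z$, and the maximum $e_t=\langle Z_t,Y_t\rangle$ lies in $[0,4]$. Testing with $Z_{t-1}$ gives
\begin{align*}
e_t-e_{t-1}&\ge z\|\delta\sA_tZ_{t-1}\|^2+z\|\delta\sB_tZ_{t-1}\|^2+2\langle\sB_tZ_{t-1},\delta Y_t\rangle\\
&\ge z\|\delta\sA_tZ_{t-1}\|^2-z^{-1}\|\delta Y_t\|^2+2\langle\sB_{t-1}Z_{t-1},\delta Y_t\rangle .
\end{align*}
The sum $\sum_t(\sB_{t-1}Z_{t-1})\delta Y_t$ is an ordinary martingale transform with bounded coefficients. Summing in $t$ and using \eqref{weight}, we obtain
\begin{equation}\label{real}
\|zv(z)\|\lesssim L^{1/s},\qquad0\le z\le1/4 .
\end{equation}

\smallskip\noindent\emph{Step 3: interpolation.} Suppress the index $t-1$. Applying $\sB$ and $\delta\sA_t$ to $Z=Y+z\sA Z+z\sB Z$ gives
\[
(1-z)\sB Z=Y+z\sB\sA Z,\qquad\delta\sA_tZ=\delta\sA_tY+z\,\delta\sA_t\sB Z .
\]
Hence
\[
\chi(z):=z(1-z)v(z)=zv(0)+z^3(\delta\sA_t\sB\sA Z)_t .
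\]
By \eqref{crude}, the last term has norm $\lesssim L^4$ for $|z|\le1/4$. Fix an integer $N\ge4s$ and let $\eta=L^{-1/s}/8$. On $[0,\eta]$, the function $\chi$ differs from its Taylor polynomial of degree $N$ by $O(L^4\eta^{N+1})=O(1)$. By \eqref{real} this polynomial is $O(L^{1/s})$ there. Markov's inequality for polynomials yields
\[
\|v(0)\|=\|\chi'(0)\|\lesssim\eta^{-1}L^{1/s}\lesssim L^{2/s}.
\]

\smallskip\noindent\emph{Step 4: conclusion.} Let $X=\sum_tY_{t-1}d_t$. Since $d_t$ is $\mathcal A_t$-measurable,
\[
\E wX=\E w\sum_t(\sA_{t-1}Y_{t-1})d_t+\sum_t\langle\delta\sA_tY_{t-1},d_t\rangle .
\]
The first sum is again a martingale transform. So \eqref{weight} and Step 3 give $|\E wX|\lesssim L^{3/s}\|Sd\|_s$. For a set $E$ of positive measure, apply this to $w=1+|E|^{-1}1_E$ and to $w=1$, and subtract. We get $|\int_EX|\lesssim|E|^{1-3/s}\|Sd\|_s$. This bounds $X$ in $\L^{s/3,\infty}(\Omega)\subset\L^r(\Omega)$.
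\end{proof}

\subsection{Predicting the coefficients}
We return to the setting of Lemma \ref{lem:local}, where we may take $k_0=0$. Write $\Delta_k^{(1)}F=f_k\epsilon_k$. Here $\epsilon_k(x)$ are the Rademacher functions, $f_k$ depends only on $\epsilon_0,\dots,\epsilon_{k-1},y$, and $\sum f_k^2\le1$. Put $Y_k=E_k^{(2)}G$ and $u_k=(A_k,Y_k)\in[-1,1]^2$.

A \emph{message sequence} consists of finitely valued functions $\mu_k$ on $\Omega$, with $\mu_k$ constant in $y$ on dyadic intervals of length $2^{-k}$. Let $\mathcal G_k^-$ be generated by the dyadic squares of side $2^{-k}$ and by $\mu_0,\dots,\mu_{k-1}$. Let $\mathcal G_k=\sigma(\mathcal G_k^-,\mu_k)$. The atoms of the chain
\begin{equation}\label{chain}
\cdots\subseteq\mathcal G_k^-\subseteq\mathcal G_k\subseteq\sigma(\mathcal G_k,\epsilon_k)\subseteq\mathcal G_{k+1}^-\subseteq\cdots
\end{equation}
form a rectangular sequence, with two $x$-steps and one $y$-step for each $k$.

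A \emph{code} for the messages is a random variable $\theta$ with values in a countable set, together with weights $\pi>0$ of total mass at most $1$ on that set, such that each $\mu_k$ is a function of $\theta,\epsilon_0,\dots,\epsilon_{k-1},y$. Its \emph{length} is the random variable $\ell=\log(1/\pi(\theta))$. If two message sequences are sent together, their codes can be paired and the lengths add.

\begin{lemma}\label{lem:drift}
If the messages have a code of length $\ell$, then $b_k=\E[\epsilon_k|\mathcal G_k]$ satisfies $\|\sum_kb_k^2\|_s\lesssim1+\|\ell\|_s$ for $2\le s<\infty$.
\end{lemma}

\begin{proof}
For each possible value $\vartheta$ of $\theta$ there are functions $b_k^\vartheta$ of $\epsilon_0,\dots,\epsilon_{k-1},y$, bounded by $1$, that agree with $b_k$ on $\{\theta=\vartheta\}$. Since $\cosh t\le e^{t^2/2}$, the variable
\[
Z=\sum_\vartheta\pi(\vartheta)\exp\sum_k\big(b_k^\vartheta\epsilon_k-\tfrac12(b_k^\vartheta)^2\big)
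\]
has $\E Z\le1$. Keeping only the term $\vartheta=\theta$ gives
\[
\tfrac12\sum_kb_k^2\le\ell+\log^+Z-\sum_kb_k(\epsilon_k-b_k).
\]
Here $\|\log^+Z\|_s\lesssim1$. The last sum is a martingale with $\L^s$ norm $\lesssim\|\sum b_k^2\|_s^{1/2}$, which can be absorbed.
\end{proof}

\begin{lemma}\label{lem:predict}
Let $0<\lambda\le1/2$ and $2\le s<\infty$. There is a message sequence with a code satisfying $\|\ell\|_s\lesssim\lambda^{-2}\log(1/\lambda)$, for which $\widehat u_k=\E[u_k|\mathcal G_k]$ obeys
\begin{equation}\label{error}
\big\|f_k\,|u_k-\widehat u_k|^j\big\|_{\L^s(\ell^2_k)}\lesssim\lambda^j,\qquad j=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Divide $[-1,1]^2$ into $O(\lambda^{-2})$ square cells of diameter at most $\lambda$. Let $K=\lambda^{-2s-2}$ and $c_k=E_k^{(2)}(f_k^2)$. Then $c_k$ is constant on dyadic squares of side $2^{-k}$, and $\E\sum c_k\le1$. Fix numbers $U_k\in[0,1]$, to be chosen later. Call $k$ \emph{marked} at a point if $U_k\le Kc_k$ there.

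Define the messages recursively. Let $\overline u_k=\E[u_k|\mathcal G_k^-]$. If $k$ is marked and $|u_k-\overline u_k|>2\lambda$, let $\mu_k$ be the cell containing $u_k$, and call this a \emph{correction}. Otherwise $\mu_k$ is empty. Let $d_k=\widehat u_k-\overline u_k$. Then:
\begin{itemize}
\item if $k$ is marked, $|u_k-\widehat u_k|\le4\lambda$;
\item if $k$ is unmarked, $d_k=0$;
\item at a correction, $|d_k|\ge\lambda$.
\end{itemize}

We first bound the number $\nu$ of corrections. The $d_k=(d_k',d_k'')$ are martingale differences. On an atom $R$ of $\mathcal G_j^-$,
\[
\E_R\sum_{k\ge j}|d_k|^2=\E_R\sum_{k\ge j}u_k\cdot d_k=\E_R\sum_{k\ge j}A_kd_k'+\E_R\Big(G\sum_{k\ge j}d_k''\Big).
\]
The last equality holds because $1_Rd_k''$ is constant in $y$ on dyadic intervals of length $2^{-k}$. By Lemma \ref{lem:A} and orthogonality, the right side is $\lesssim(\E_R\sum_{k\ge j}|d_k|^2)^{1/2}$. Hence $\E[\sum_{k\ge j}|d_k|^2|\mathcal G_j^-]\lesssim1$ for every $j$. As the $d_k$ are bounded, the energy inequality for increasing processes \cite{Ga} bounds every moment of $\sum|d_k|^2$. So, uniformly in $(U_k)$,
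\begin{equation}\label{nu}
\|\nu\|_q\lesssim_q\lambda^{-2},\qquad q<\infty .
\end{equation}

Let $e_k$ be the indicator of $\{Kc_k<1,\ |u_k-\overline u_k|>2\lambda\}$. Then $|u_k-\widehat u_k|\le4\lambda+3e_k$. Now choose the $U_k$ independently and uniformly. The function $e_k$ depends only on the earlier ones. Where $e_k=1$, a correction occurs with $U_k$-probability $Kc_k$. If $\kappa$ is the number of marked indices, we get
\[
\E_U\E\sum_kf_k^2e_k=\E_U\E\sum_kc_ke_k\le K^{-1}\E_U\E\nu\lesssim\lambda^{2s},\qquad\E_U\E\kappa\le K .
\]
Fix $(U_k)$ with $\E\sum f_k^2e_k\lesssim\lambda^{2s}$ and $\E\kappa\lesssim K$. Since $\sum f_k^2\le1$, we have $\|f_ke_k\|_{\L^s(\ell^2_k)}\lesssim\lambda^2$, which proves \eqref{error}.

Let $\theta$ be the set of pairs $(j,C)$ such that the message at the $j$-th marked index is the cell $C$. The marks up to index $k$ are determined by $\epsilon_0,\dots,\epsilon_{k-1},y$, so these variables and $\theta$ determine $\mu_k$. For a finite set $\vartheta$ of pairs put $\pi(\vartheta)=c\prod_{(j,C)\in\vartheta}\lambda^2j^{-2}$. The total mass is $c\prod_{j,C}(1+\lambda^2j^{-2})$, which is at most $1$ for a small absolute $c$. Then
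\[
\ell\lesssim1+\nu\log\frac{1+\kappa}\lambda .
\]
The bound $\E\kappa\lesssim K$ gives $\|\log(1+\kappa)\|_{2s}\lesssim\log K$. With \eqref{nu}, this proves the bound for $\ell$.
\end{proof}

\subsection{Completing the proof of Lemma \ref{lem:local}}
Fix $s>3r$. For $i\ge1$ let $\widehat u_k^{\,i}=(A_k^i,Y_k^i)$ be given by Lemma \ref{lem:predict} with $\lambda=2^{-i}$. For $i=0$ use empty messages and set $\widehat u_k^{\,0}=0$. Put
\[
R_k^i=(A_k-A_k^i)(Y_k-Y_k^i).
\]
Then $R_k^0=A_kY_k$, and $\|f_kR_k^i\|_{\L^s(\ell^2_k)}\lesssim4^{-i}$ by \eqref{error}. As there are finitely many $k$, it suffices by telescoping to show
\begin{equation}\label{goal}
\Big\|\sum_k(R_k^i-R_k^{i+1})f_k\epsilon_k\Big\|_r\lesssim2^{-i}\sqrt{i+1}.
\end{equation}
Send the messages of levels $i$ and $i+1$ together. Let $\mathcal G_k$ and $b_k$ refer to this joint sequence, and split $\epsilon_k=b_k+(\epsilon_k-b_k)$.

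Lemma \ref{lem:drift} gives $\|b_k\|_{\L^s(\ell^2_k)}\lesssim2^i\sqrt{i+1}$. By Cauchy--Schwarz, the terms with $b_k$ contribute $\lesssim4^{-i}\,2^i\sqrt{i+1}$ to \eqref{goal}.

For the other terms we expand
\[
R_k^i-R_k^{i+1}=A_k(Y_k^{i+1}-Y_k^i)+Y_k(A_k^{i+1}-A_k^i)-(A_k^{i+1}Y_k^{i+1}-A_k^iY_k^i).
\]
Let $\beta_k$ be any one of the three differences in parentheses. It is $\mathcal G_k$-measurable, and $|\beta_k|\lesssim|u_k-\widehat u_k^{\,i}|+|u_k-\widehat u_k^{\,i+1}|$. The atoms of $\mathcal G_k$ are product sets and $\epsilon_k$ depends only on $x$, so $\E[\epsilon_k|\sigma(\mathcal G_k,y)]=b_k$. Thus
\[
d_k=\beta_kf_k(\epsilon_k-b_k)
\]
are martingale differences for the filtration $(\mathcal A_t)$ attached to \eqref{chain}, placed at the steps that reveal $\epsilon_k$. At these steps $\E[G|\mathcal B_{t-1}]=Y_k$. By \eqref{error}, $\|Sd\|_s\lesssim2^{-i}$.

The three resulting sums have the forms $\sum A_kd_k$, $\sum Y_kd_k$ and $\sum d_k$. Their $\L^r$ norms are $\lesssim2^{-i}$ by Lemma \ref{lem:A}, Lemma \ref{lem:Y} and Burkholder's inequality, respectively. This proves \eqref{goal}, and with it Lemma \ref{lem:local} and Proposition \ref{prop:dyadic}. \qed

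\end{document}
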